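\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\CP{\mathbb{CP}}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\fm{\mathfrak m}
\def\db{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

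\title{Lefschetz Pencils and Open Books on Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Lefschetz pencils on closed integral symplectic orbifolds, and supporting open books with Weinstein pages on closed contact orbifolds. The dimension and the isotropy groups are arbitrary. Isotropy often forbids nondegenerate critical points, and each critical point of our pencils has the least Milnor number that its isotropy group allows. Both constructions rest on an estimated transversality theorem for jets on orbifolds. As applications, we obtain invariant pencils and open books for finite group actions, and a topological characterization of the closed $4$-orbifolds that carry a symplectic form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Asymptotically holomorphic geometry has produced three basic structure theorems. Donaldson proved that a closed integral symplectic manifold contains symplectic hypersurfaces \cite{Don96} and carries Lefschetz pencils \cite{Don99}. Giroux and Mohsen \cite{Gir02}, building on work of Ibort, Mart\'inez-Torres and Presas \cite{IMP}, proved that a closed contact manifold is supported by an open book with Weinstein pages. The last two theorems describe a manifold by a fiber of lower dimension and its monodromy.

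Orbifolds occur in this subject as symplectic and contact reductions and as quotients by finite symmetry groups, and one would like the three theorems to hold for them. Gironella, Mu\~noz and Zhou \cite{GMZ} extended the first one. To our knowledge the other two have remained open, apart from the special cases recalled below. For pencils there is a real obstruction, because the transversality on which Donaldson's proof depends cannot be achieved equivariantly. If $\Z/3$ acts on $\C^2$ by scalars, then an invariant holomorphic function has no linear or quadratic terms. The origin is a degenerate critical point, and no invariant perturbation changes this. In this paper we identify the critical points that have to be allowed, and we prove both theorems for all closed orbifolds.

\subsection{Main results}
For a finite group $H\subset U(n)$, let $\mu_H$ be the least Milnor number of an $H$-invariant holomorphic germ with a critical point at $0\in\C^n$. It is finite by Proposition \ref{prop:minimal}. We call an invariant germ with Milnor number $\mu_H$ \textbf{minimal}. For the trivial group, the minimal germs are the nondegenerate ones.

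\begin{theorem}\label{thm:pencil}
Let $(X,\omega)$ be a closed symplectic orbifold of dimension $2n$ such that $[\omega/2\pi]$ lifts to the integral cohomology of the underlying space. For every sufficiently large $k$, there is a Lefschetz pencil $f:X\setminus B\to\CP^1$ (Definition \ref{def:pencil}) with the following properties.
\begin{enumerate}
\item The base locus $B$ is a symplectic suborbifold. The fibers $f^{-1}(y)\cup B$ are Poincar\'e dual to $k[\omega/2\pi]$, and they are symplectic suborbifolds away from the critical points.
\item Each of the finitely many critical points is the center of a Darboux chart modeled on $\C^n/H$ in which $f$ is a minimal holomorphic germ.
\item The map $f$ is pseudoholomorphic for an $\omega$-compatible almost complex structure on $X\setminus B$.
\end{enumerate}
\end{theorem}

The Milnor numbers in (2) are the smallest possible, and Example \ref{ex:forced} shows that degenerate critical points cannot be dispensed with.

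\begin{theorem}\label{thm:book}
Every closed cooriented contact orbifold of dimension $2n+1\ge3$ has a supporting open book with Weinstein pages (Definition \ref{def:book}).
\end{theorem}

Open books on contact orbifolds of dimension three were constructed by Herr \cite{Herr}. Pencils that are symmetric under certain involutions appear in \cite{AMP,Gayet}. Our results concern existence. We do not address uniqueness up to isotopy or stabilization.

The common tool is Theorem \ref{thm:avoid}. It produces asymptotically holomorphic sections whose jets stay uniformly far from a given algebraic set $W$. The hypothesis is that, for each isotropy group $H$, the codimension of $W$ among $H$-invariant jets exceeds the dimension of the fixed space of $H$. For symplectic manifolds, estimated transversality for jets is due to Auroux \cite{Aur}. The transversality theorem of \cite{GMZ} is the case where $W$ is the zero $1$-jet, and like \cite{GMZ} we treat one isotropy stratum at a time. For first derivatives, a count of this kind along the fixed locus is the criterion for equivariant transversality in \cite[\S5]{Zhou}. Generic invariant polynomials serve as a substitute for transversality in \cite{Bie,Field,FO}.

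The set of degenerate critical jets violates our hypothesis, but the set of jets with large Milnor number satisfies it. Avoiding this smaller set says nothing about Hessians, and it does not keep critical points apart. It does force the almost critical set to break into small pieces, and that is enough to make the map holomorphic on each piece.

\subsection{Applications}
\subsubsection{Finite group actions}
Applying the two theorems to a global quotient $M/G$ gives the following. For (1) we use $H^2(M/G;\Q)=H^2(M;\Q)^G$ and rescale $\omega$. For (2) we average a contact form.

\begin{corollary}\label{cor:G}
Let a finite group $G$ act effectively on a closed connected manifold $M$.
\begin{enumerate}
\item If $G$ preserves a symplectic form with rational class, then $M$ has a pencil with symplectic fibers, each of which is $G$-invariant. Every critical point is minimal for its stabilizer. If $G$ is an elementary abelian $2$-group, every critical point is nondegenerate.
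\item If $\dim M\ge 3$ and $G$ preserves a cooriented contact structure, then this structure has a supporting open book whose binding and pages are $G$-invariant. Up to equivariant deformation, the pages carry $G$-invariant Weinstein structures.
\end{enumerate}
\end{corollary}

\subsubsection{Symplectic $4$-orbifolds}
By the theorems of Donaldson and Gompf \cite{Don99,Gom,GS}, Lefschetz pencils characterize symplectic $4$-manifolds. Theorem \ref{thm:pencil} gives the same characterization for orbifolds. By a \textbf{fiber component} we mean a connected component of a fiber with its critical points removed.

\begin{theorem}\label{thm:four}
A closed oriented $4$-orbifold has a symplectic form inducing its orientation if and only if it has a Lefschetz pencil all of whose fiber components meet the base locus.
\end{theorem}

In particular, an orientation-preserving action of a finite group $G$ on a closed oriented $4$-manifold $M$ preserves such a form exactly when $M/G$ has such a pencil.

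\subsection{Organization and notation}
Section \ref{s2} treats invariant holomorphic germs, and Section \ref{s3} proves the estimated transversality theorem. Theorems \ref{thm:pencil} and \ref{thm:four} are proved in Section \ref{s4}, and Theorem \ref{thm:book} in Section \ref{s5}. Our conventions are as follows.
\begin{itemize}
\item Orbifolds are connected and effective. Maps, forms and sections are smooth if they lift to invariant smooth objects in charts. Derivatives and critical points are those of the lifts. The isotropy group at $x$ is $H_x$.
\item $V=\C^n$, $\lambda_0=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ and $\omega_0=d\lambda_0$. For $H\subset U(n)$, we put $d_H=\dim_\C V^H$.
\item $\cO$ is the ring of holomorphic germs at $0\in V$, and $\fm$ is its maximal ideal.
\item For given $r$ and $m$, $\cJ$ is the space of polynomial maps $V\to\C^m$ of degree at most $r$, with a $U(n)$-invariant Hermitian norm. Its $H$-invariant part is $\cJ^H$. The jet $j^r_zF\in\cJ$ is the Taylor polynomial of $\zeta\mapsto F(z+\zeta)$.
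\item The letters $c$ and $C$ denote positive constants that do not depend on $k$.
\end{itemize}

\section{Invariant Holomorphic Germs}\label{s2}
This section contains the finite dimensional part of the argument. Throughout, $H\subset U(n)$ is a finite group. The first lemma says that invariant functions realize every jet that the stabilizer permits.

\begin{lemma}\label{lem:interp}
Let $z\in V$ have stabilizer $K\subset H$, let $u$ be a nowhere vanishing holomorphic function on $V$, and let $N\ge(r+1)|H|$. Then
\[
Q\longmapsto j^r_z\Big(\sum_{h\in H}(uQ)\circ h\Big)
\]
maps the space of polynomials $V\to\C^m$ of degree at most $N$ onto $\cJ^K$.
\end{lemma}
\begin{proof}
The sum is $H$-invariant, so its jet lies in $\cJ^K$. For each point of $Hz\setminus\{z\}$, choose an affine function that vanishes there and not at $z$. Let $A$ be the product of their $(r+1)$-st powers. Given $j\in\cJ^K$, choose $Q'$ of degree at most $r$ with $j^r_z(uAQ')=j/|K|$, and put $Q=AQ'$. Each $h\in K$ contributes $j/|K|$ to the sum, and the other terms contribute $0$.
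\end{proof}

The Milnor number of $f\in\cO$ is $\mu(f)=\dim\cO/(\partial_1f,\dots,\partial_nf)$. A critical point is isolated exactly when $\mu(f)$ is finite. For every ideal $I\subset\cO$,
\begin{equation}\label{eq:nak}
\dim\cO/I\ge r\quad\Longleftrightarrow\quad\dim\cO/(I+\fm^r)\ge r.
\end{equation}
Indeed, if the right side fails, then $I+\fm^j=I+\fm^{j+1}$ for some $j<r$, and $\fm^j\subset I$ by Nakayama's lemma. The right side is a rank condition on the generators of $I$ modulo $\fm^r$. Hence $\mu(f)\ge r$ is a closed algebraic condition on $j^r_0f$.

\begin{proposition}\label{prop:minimal}
The number $\mu_H$ is finite, and the following hold.
\begin{enumerate}
\item\label{min1} Let $m=1$ and $r>\mu_H$. The jets in $\cJ^H$ with Milnor number greater than $\mu_H$ form an algebraic set of codimension greater than $d_H$.
\item\label{min2} $\mu_H=1$ if and only if $H$ preserves a nondegenerate complex quadratic form.
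\item\label{min3} After an equivariant holomorphic change of coordinates, a minimal germ has the form
\[
w_1^2+\dots+w_{d_H}^2+g(v),\qquad (w,v)\in V^H\oplus(V^H)^\perp.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Homogeneous generators of positive degree of the ring of invariants have $0$ as their only common zero. Raise them to powers so that they have a common degree at least $2$. By Bertini's theorem, a generic linear combination has an isolated critical point at $0$. So $\mu_H<\infty$.

An invariant linear function vanishes on $(V^H)^\perp$. Thus the critical jets form a linear subspace of $\cJ^H$ of codimension $d_H$. The condition $\mu>\mu_H$ defines an algebraic subset of this subspace, and it omits the jets of minimal germs. This proves \eqref{min1}. Part \eqref{min2} follows by taking the Hessian.

For \eqref{min3}, let $f$ be minimal. Critical points of $f|_{V^H}$ are critical points of $f$, so $0$ is isolated among them. Suppose it is degenerate. Adding a small generic linear function of $w$ then produces at least two critical points on $V^H$ near $0$. As critical points in $V$, each has Milnor number at least $\mu_H$. This contradicts conservation of the Milnor number. So $f|_{V^H}$ is nondegenerate, and we apply the Morse lemma in $w$ with $v$ as a parameter. The coordinate change is equivariant because $H$ acts only on the parameter.
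\end{proof}

\begin{example}\label{ex:forced}
Let $H=\Z/q$ act on $\C^2$, with $q\ge2$. For weights $(1,-1)$ the germ $z_1z_2$ is minimal. For weights $(0,1)$ the germ $z_1^2+z_2^q$ is minimal. For weights $(1,1)$ the germ $z_1^q+z_2^q$ is minimal, and $\mu_H=(q-1)^2$.

If $V^H=0$, then every invariant smooth map has zero derivative at the origin. Such a point cannot be a regular point or a base point of a pencil. For instance, every pencil on the weighted projective plane $\CP(1,1,q)$ has a critical point of Milnor number $(q-1)^2$.
\end{example}

\section{Estimated Transversality on Orbifolds}\label{s3}
The goal of this section is Theorem \ref{thm:avoid}. We treat two cases together.
\begin{itemize}
\item In the \textbf{symplectic case}, $(X,\omega)$ is as in Theorem \ref{thm:pencil}, $\xi=TX$ and $E=V$. The exponential sequence for the sheaf of smooth functions on $X$ turns the integral lift of $[\omega/2\pi]$ into a Hermitian line bundle $L$ with trivial isotropy actions on its fibers. We give $L$ a connection of curvature $-i\omega$.
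\item In the \textbf{contact case}, $\alpha$ is a contact form on $X$, $\xi=\ker\alpha$, $\omega=d\alpha$ and $E=V\times\R$. The bundle $L$ is trivial, with connection $d-i\alpha$.
\end{itemize}
Points of $E$ are written $v=(z,t)$, and $t$ is to be ignored in the symplectic case. The group $U(n)$ acts on $z$ only, and $B_R\subset E$ is the ball of radius $R$.

Fix an $\omega$-compatible complex structure $J$ and a unitary connection on $\xi$. Let $g$ be the metric $\omega(\cdot,J\cdot)$ on $\xi$, extended in the contact case so that the Reeb field is a unit normal to $\xi$. All norms and distances refer to $g_k=kg$. A unitary frame of $\xi_x$ identifies $H_x$ with a subgroup of $U(n)$. We call these subgroups the \textbf{isotropy groups of $X$}. They form finitely many conjugacy classes.

\subsection{Asymptotically holomorphic sections and their limits}
Let $\partial$ and $\db$ be the complex linear and antilinear parts of $\nabla|_\xi$. A sequence of sections $s_k$ of $L^k\otimes\C^m$ is \textbf{asymptotically holomorphic} if $|\nabla^js_k|\le C_j$ for all $j\ge0$ and $\sup|\db s_k|\to0$. Following \cite{Aur}, the $r$-jet of a section $s$ is
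\[
j^rs(x):\ \zeta\longmapsto\sum_{j\le r}\frac1{j!}(\partial^js)_x(\zeta,\dots,\zeta),\qquad\zeta\in\xi_x.
\]
It is a section of $\bigoplus_{j\le r}\Sym^j\xi^*\otimes L^k\otimes\C^m$. In unitary frames of $\xi_x$ and $L_x$, it is an element of $\cJ^{H_x}$.

\begin{definition}\label{def:avoid}
A closed complex algebraic set $W\subset\cJ$ is \textbf{avoidable} on $X$ if the following hold.
\begin{enumerate}
\item $W$ is invariant under $U(n)$ and under multiplication by units of $\cO/\fm^{r+1}$.
\item $\codim_\C(W\cap\cJ^H,\cJ^H)>d_H$ for every isotropy group $H$ of $X$.
\end{enumerate}
\end{definition}

By (1), the distance from $j^rs(x)$ to $W$ does not depend on the frames.

\begin{theorem}\label{thm:avoid}
If $W$ is avoidable on $X$, then there are asymptotically holomorphic sections $s_k$ of $L^k\otimes\C^m$ and a constant $\eta>0$ such that $\dist(j^rs_k(x),W)\ge\eta$ for all $x\in X$ and all large $k$.
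\end{theorem}

We will obtain uniform estimates from compactness, using limit sections in the sense of Mohsen \cite{Moh}. Fix finitely many orbifold charts $U/\Gamma$, where $U$ is a Euclidean ball on which $\Gamma$ acts linearly, such that the closed concentric half balls $U'$ cover $X$.

Each $p\in U'$ is the center of a Darboux chart $\psi_p:T_pU\supset B_\epsilon\to U$ with $d\psi_p(0)=\mathrm{id}$. In the symplectic case, apply Moser's argument with the radial homotopy operator to $\exp_p^*\omega$. In the contact case, do this on $\xi_p$ to get a map $\iota$ with $\iota^*\alpha=\lambda_0+da$ and $a(0)=0$. Then let $\psi_p(z,t)$ be the image of $\iota(z)$ under the Reeb flow for time $t-a(z)$, so that $\psi_p^*\alpha=dt+\lambda_0$. These constructions involve no choices. Hence $\psi_p$ depends smoothly and $\Gamma$-equivariantly on $p$, and $\epsilon$ can be taken independent of $p$.

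A \textbf{rescaled chart} is a map $\Psi(v)=\psi_p(k^{-1/2}v)$, where a unitary frame identifies $T_pU$ with $E$. In such a chart $L^k$ has a unitary trivialization, invariant under the stabilizer of $p$, in which
\[
\nabla=d-i\lambda_0.
\]
It is given by radial parallel transport in the symplectic case, and by the unit section $e^{i\sqrt k\,t}$ in the contact case. In a rescaled chart, $g_k$, $\xi$ and $J$ differ from the Euclidean metric, $V$ and $i$ by $O(k^{-1/2}|v|)$. They converge to them in $C^\infty_{\rm loc}$, uniformly in $p$, and the connection on $\xi$ converges to the trivial one.

\begin{lemma}\label{lem:blow}
Let $k_i\to\infty$ and $x_i\in U'$. After passing to a subsequence, there are an isotropy group $H\subset U(n)$, radii $R_i\to\infty$ and rescaled charts $\Psi_i$ for $k_i$, such that the $\Psi_i$ induce open embeddings of orbifolds $B_{R_i}/H\to X$ and $x_i=\Psi_i(v_i)$ for a convergent sequence $v_i\in E$.
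\end{lemma}
\begin{proof}
We may assume that, for each $\gamma\in\Gamma$, the $g_{k_i}$-distance from $x_i$ to $\gamma x_i$ is bounded or tends to infinity. The elements of the first kind form a subgroup $H$. Let $p_i\in U'$ be the Euclidean center of mass of $Hx_i$. It is fixed by $H$ and lies at bounded distance from $x_i$. Every element of $\Gamma\setminus H$ moves it by a distance that tends to infinity. Take rescaled charts centered at $p_i$. Since $H$ has finitely many unitary representations of dimension $n$ up to isomorphism, we can pass to a subsequence and choose the frames so that the action of $H$ on $E$ is independent of $i$.
\end{proof}

We call such a sequence of charts a \textbf{blow-up} at $x_i$. If $s_k$ is asymptotically holomorphic, then a subsequence of $\Psi_i^*s_{k_i}$ converges in $C^\infty_{\rm loc}$ by the Arzel\`a--Ascoli theorem. Write the limit as
\[
s_\infty=F(z,t)\,e^{-|z|^2/4}.
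\]
Since $-i\lambda_0=\frac14\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$ and $\db s_\infty=0$, the map $F$ is holomorphic in $z$. It is also $H$-invariant. We call $F$ a \textbf{limit} of $s_k$. The jets of $s_{k_i}$ converge to those of $s_\infty$, which are
\begin{equation}\label{eq:jet}
j^rs_\infty(z,t)(\zeta)=e^{-|z|^2/4-\bar z\cdot\zeta/2}\,F(z+\zeta,t)\mod\fm^{r+1}.
\end{equation}
This is $j^r_zF(\cdot,t)$ multiplied by a unit that is invariant under the stabilizer of $z$. In particular, no limit of the sections in Theorem \ref{thm:avoid} has a jet in $W$.

\subsection{Peak sections}
Let $\Lambda=\Lambda_k$ be a maximal $1$-separated subset of $X$. The unit balls around its points cover $X$. Comparing volumes gives
\begin{equation}\label{eq:count}
\#\{q\in\Lambda:\dist(q,x)\le R\}\le C(1+R)^{2n+1}.
\end{equation}
Let $N=(r+1)\max|\Gamma|$, and let $\cP$ be the space of polynomials $V\to\C^m$ of degree at most $N$. For each $q\in\Lambda$, choose a lift to one of the sets $U'$ and a rescaled chart centered there. Let $\chi$ be a cutoff function equal to $1$ near $0$. For $P\in\cP$, consider the section
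\[
\chi(k^{-1/6}|v|)\,P(z)\,e^{-|z|^2/4-t^2}
\]
over $U$, and let $\sigma_q(P)$ be the sum of its $\Gamma$-translates. This is a section of $L^k\otimes\C^m$ over $X$. Without the cutoff, the section above is holomorphic in the flat model. So the estimates on rescaled charts give, as in \cite{Don96,IMP},
\begin{equation}\label{eq:decay}
|\nabla^j\sigma_q(P)|\le C_j|P|\,e^{-\dist(q,\cdot)},\qquad
|\db\sigma_q(P)|\le Ck^{-1/2}|P|\,e^{-\dist(q,\cdot)}.
\end{equation}

The translates can cancel each other near the singular set. The next lemma controls this on a stratum, away from the deeper strata. Let $X_\ell$ be the closed set $\{x:|H_x|\ge\ell\}$. For $\rho>0$, put
\[
S_k(\ell,\rho)=\{x\in X_\ell:\dist(x,X_{\ell+1})\ge\rho\}.
\]

\begin{lemma}\label{lem:onto}
For each $\ell$ and $\rho$ there is $c>0$ with the following property. If $k$ is large, $q\in\Lambda$, $x\in S_k(\ell,\rho)$ and $\dist(q,x)\le1$, then the linear map
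\[
\cP\to\cJ^{H_x},\qquad P\mapsto j^r\sigma_q(P)(x),
\]
has a right inverse of norm at most $1/c$.
\end{lemma}
\begin{proof}
Otherwise there are $k_i\to\infty$, $q_i$ and $x_i$ for which the map has no right inverse of norm at most $i$. We may assume that the chosen lifts of the $q_i$ lie in one chart $U'$, and we take a blow-up at these lifts. Then $x_i$ is the image of a point $v_i\in E$. We may assume that $v_i\to v$ and that all $v_i$ have the same stabilizer $K\subset H$, of order $\ell$. The stabilizer of $v$ is also $K$. If it were larger, the images of $v$ would be points of $X_{\ell+1}$ whose distance to $x_i$ tends to $0$.

The translates by elements of $\Gamma\setminus H$ tend to $0$ in the blow-up. Along a subsequence, the transition maps to the charts at $q_i$ converge to a unitary map composed with a translation, and the transition functions of $L^{k_i}$ converge as well. Therefore the limit of $\sigma_{q_i}(P)$ is
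\[
\sum_{h\in H}(uQ)\circ h.
\]
Here $u$ is nowhere zero, holomorphic in $z$ and independent of $P$, and $Q$ is $P$ composed with an affine isomorphism of $V$. By Lemma \ref{lem:interp} and \eqref{eq:jet}, our linear maps converge to a surjection onto $\cJ^K$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:avoid}}
We need two standard facts. First, in a bounded region, the $\eta$-neighborhood of a complex algebraic set of codimension $a$ has volume $O(\eta^{2a})$ \cite{Won}. The second is the local lemma of Erd\H{o}s and Lov\'asz \cite[Chapter 5]{AS}, which takes the place of Donaldson's coloring argument. Consider finitely many events of probability at most $p$, each mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.

We prove by descending induction on $\ell$ that the conclusion of the theorem can be achieved on $X_\ell$. For large $\ell$ this set is empty and we take $s_k=0$. The case $\ell=1$ is the theorem. So suppose that $\dist(j^rs_k,W)\ge\eta_0$ on $X_{\ell+1}$.

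\step{1}{A random perturbation.}
Parallel transport preserves $W$, so $\dist(j^rs_k,W)$ is Lipschitz, uniformly in $k$. Choose $\rho>0$ such that this distance is at least $\eta_0/2$ on the $\rho$-neighborhood of $X_{\ell+1}$, and put $S=S_k(\ell,\rho)$. Let $P_q$, for $q\in\Lambda$, be independent and uniformly distributed in the ball of radius $\delta$ in $\cP$. Put
\[
s_k'=s_k+\sum_{q\in\Lambda}\sigma_q(P_q).
\]
By \eqref{eq:count} and \eqref{eq:decay}, these sections are asymptotically holomorphic. The bounds are independent of the $P_q$, and they also hold for all partial sums. Fix $\delta$ so small that $|j^rs'_k-j^rs_k|\le\eta_0/4$. It remains to obtain a lower bound on $S$.

For a section $s$, write
\[
\Delta(s,x)=\dist\big(j^rs(x),W\cap\cJ^{H_x}\big).
\]
Let $\eta>0$ be small, put $R=3\log(1/\eta)$, and let
\[
s^q=s_k+\sum_{\dist(q',q)\le R}\sigma_{q'}(P_{q'}).
\]
Let $A_q$ be the event that $\Delta(s^q,x)\le2\eta$ for some $x\in S$ with $\dist(x,q)\le1$. The constants below may depend on $\rho$ and $\delta$, but not on $\eta$.

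\step{2}{The probability of $A_q$ is at most $C\eta$.}
Lift the points $x$ in question to the unit ball around the lift of $q$, and sort them by their stabilizers $K\subset\Gamma$. Those with stabilizer $K$ lie in the linear subspace fixed by $K$, which has real dimension at most $2d_K+1$. So they contain an $\eta$-dense subset $Y_K$ with at most $C\eta^{-2d_K-1}$ elements. Parallel transport along segments in this subspace preserves $W\cap\cJ^K$. Hence, if $A_q$ occurs, then $\Delta(s^q,x)\le C\eta$ for some $K$ and some $x\in Y_K$.

Fix $x\in Y_K$ and condition on all $P_{q'}$ with $q'\ne q$. By Lemma \ref{lem:onto}, the random jet $j^rs^q(x)$ has bounded density in $\cJ^K$. It lies in a bounded region, and $W\cap\cJ^K$ has codimension at least $d_K+1$. So the probability that $\Delta(s^q,x)\le C\eta$ is at most $C\eta^{2d_K+2}$. Summing over $x$ and $K$ proves the claim.

\step{3}{All the events can be avoided at once.}
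The event $A_q$ is mutually independent of the events $A_{q'}$ with $\dist(q,q')>2R$. By \eqref{eq:count} there are at most $C(1+R)^{2n+1}$ other events. Since $\eta(1+R)^{2n+1}\to0$ as $\eta\to0$, the local lemma applies once $\eta$ is below a bound independent of $k$. For small $\eta$ we also have
\[
|j^rs_k'(x)-j^rs^q(x)|\le Ce^{-R/2}\le\eta\qquad\text{if }\dist(x,q)\le1.
\]
Fix such an $\eta$, and choose the $P_q$ so that no $A_q$ occurs. Then $\Delta(s'_k,x)\ge\eta$ on $S$.

For each isotropy group $H$, the jets in $\cJ^H$ of norm at most $C$ and at distance at least $\eta$ from $W\cap\cJ^H$ form a compact set disjoint from $W$. Hence $\dist(j^rs'_k,W)$ has a positive lower bound on $S$ that is independent of $k$. On $X_\ell\setminus S$ it is at least $\eta_0/4$. This completes the induction. \qed

\section{Lefschetz Pencils on Symplectic Orbifolds}\label{s4}
We now prove Theorems \ref{thm:pencil} and \ref{thm:four}. On a manifold, the following definition is the usual one.

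\begin{definition}\label{def:pencil}
A \textbf{Lefschetz pencil} on a closed oriented $2n$-orbifold $X$ consists of a closed suborbifold $B$ of codimension $4$ and a smooth map $f:X\setminus B\to\CP^1$ with the following properties.
\begin{enumerate}
\item Each point of $B$ has an oriented chart modeled on $\C^2\times(\C^{n-2}/H)$ in which $B=\{z_1=z_2=0\}$ and $f=[z_1:z_2]$.
\item The map $f$ has finitely many critical points, with distinct values. Each has an oriented chart modeled on $\C^n/H$, with $H\subset U(n)$, in which $f$ is a minimal holomorphic germ.
\end{enumerate}
The \textbf{fibers} are the sets $\Sigma_y=f^{-1}(y)\cup B$.
\end{definition}

We will use the following linear algebra here and in Section \ref{s5}. Let $a=a'+a''$ be a real linear map from a Hermitian vector space to $\C$, split into its complex linear and antilinear parts. The Poisson bracket of its real and imaginary parts is $|a'|^2-|a''|^2$. So if $|a''|<|a'|$, then $\ker a$ is symplectic, and $a$ restricts to an orientation-preserving isomorphism on the symplectic complement.

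\subsection{Existence of pencils}
Take $m=2$, and choose $r$ with $r>\mu_H$ for every isotropy group $H$ of $X$. For $F=(F_0,F_1)\in\cJ$, let $\cD_F$ be the $2\times(n+1)$ matrix $(F(0),dF(0))$. Let $I_F\subset\cO$ be the ideal generated by the coefficients of $F_0\,dF_1-F_1\,dF_0$. If $F(0)\ne0$, this is the Jacobian ideal of $[F_0:F_1]$. Put $W=W_0\cup W_1$, where
\[
W_0=\{F(0)=0,\ \rank\cD_F\le1\},\qquad
W_1=\{\rank\cD_F\le1,\ \dim\cO/(I_F+\fm^r)\ge r\}.
\]

\begin{lemma}\label{lem:W}
The set $W$ is avoidable on $X$.
\end{lemma}
\begin{proof}
Both sets are algebraic and have the required invariance. If $F\in\cJ^H$, then $dF(0)$ is an arbitrary linear map $V^H\to\C^2$, extended by zero. So $W_0\cap\cJ^H$ has codimension $2+\max(d_H-1,0)>d_H$.

On $W_1\setminus W_0$ we have $F(0)\neq0$, say $F_0(0)\ne0$. On this open subset of $\cJ^H$, the jets of $F_0$ and $F_1/F_0$ are coordinates. By \eqref{eq:nak}, the set $W_1$ is given there by $\mu(F_1/F_0)\ge r$. Proposition \ref{prop:minimal}\eqref{min1} bounds its codimension.
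\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Apply Theorem \ref{thm:avoid} to $W$, and write $s=s_k$. Every limit $F:V\to\C^2$ is transverse to $0$, and the critical points of $[F_0:F_1]$ are isolated. Define
\[
\cD_x:\C\oplus T_xX\to L^k_x\otimes\C^2,\quad(a,v)\mapsto as(x)+\partial_vs,
\qquad\nu(x)=\det(\cD_x\cD_x^*).
\]
The function $\nu\ge0$ is smooth, with derivatives bounded uniformly in $k$. In a blow-up with limit $F$, it converges to a function whose zeros are exactly the critical points of $[F_0:F_1]$.

\step{1}{There is $\delta>0$ such that, for large $k$, we have $|s|>\delta$ on $\{\nu<\delta\}$, and every component of $\{\nu<\delta\}$ has diameter at most $1$.}
Otherwise one of the two assertions fails along sequences $\delta_i\to0$ and $k_i\to\infty$. If the first one fails, a blow-up gives a limit with a zero that is not transverse.

If the second one fails, there is a point $x_i$ whose component contains points at every distance $\tau\in[0,1]$ from $x_i$. Take a blow-up at $x_i$, with $v_i\to v$. For each $\tau\in[0,1]$, the limit has a critical point at distance $\tau$ from the orbit $Hv$. So it has uncountably many critical points, although they are isolated.

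\step{2}{Making the section holomorphic where $\nu$ is small.}
There is a constant $R_0$ with the following property. For large $k$, every point of $X$ lies in the image of $B_R$ under a rescaled chart that induces an open embedding of $B_{R+4}/H$, for some $H$ and some integer $R\le R_0$. Indeed, a sequence of counterexamples with $R_0\to\infty$ and $k\to\infty$ would contradict Lemma \ref{lem:blow}.

For each component $\Omega$ of $\{\nu<\delta\}$, choose such a chart for one of its points. By Step 1, $\Omega$ lies in the image of $B_{R+2}$. Let $\Pi$ be the orthogonal projection of $L^2(B_{R+3})$ onto the holomorphic functions, and put
\[
s_\Omega=\Pi\big(s\,e^{|z|^2/4}\big)\,e^{-|z|^2/4}.
\]
This section is $H$-invariant, because $\Pi$ commutes with $U(n)$. Along any sequence of such charts with $k\to\infty$, a subsequence of $se^{|z|^2/4}$ converges smoothly to a holomorphic map. The operator $\Pi$ fixes that map and is continuous from $L^2(B_{R+3})$ to $C^1(\overline B_{R+2})$. Hence $s_\Omega-s\to0$ in $C^1(\Omega)$, uniformly in $\Omega$.

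Choose a smooth function $\beta$ with $\beta=1$ on $[0,\delta/2]$ and $\beta=0$ on $[3\delta/4,\infty)$. Define
\[
\tilde s=s+\beta(\nu)(s_\Omega-s)\quad\text{on each }\Omega,\qquad\tilde s=s\quad\text{elsewhere}.
\]
Then $\tilde s$ is smooth and $\|\tilde s-s\|_{C^1}\to0$. Put $B=\tilde s^{-1}(0)$ and $f=[\tilde s_0:\tilde s_1]$. For large $k$, the set $\{\nu<\delta/2\}$ is disjoint from $B$, and $f$ is holomorphic there in the chosen Darboux charts.

\step{3}{The base locus and the fibers.}
On $\{\nu\ge\delta/4\}$, the complex linear map $\cD$ has a uniformly bounded right inverse. The real linear map $\tilde\cD(a,v)=a\tilde s+\nabla_v\tilde s$ differs from $\cD$ by $o(1)$.

At a point of $B$, it follows that $\nabla\tilde s$ is $o(1)$-close to a uniformly surjective complex linear map. So $B$ is a symplectic suborbifold of codimension $4$, and $\nabla\tilde s$ gives its symplectic coorientation. In an invariant trivialization of $L^k$, the two components of $\tilde s$ are invariant functions. Together with an equivariant linear projection to $\ker\nabla\tilde s$, they form a chart as in Definition \ref{def:pencil}(1).

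For $y\in\CP^1$, let $\pi_y:\C^2\to y^\perp$ be the orthogonal projection. The fiber $\Sigma_y$ is the zero set of $\pi_y\tilde s$, which is a section of $L^k$. At a point of $\Sigma_y$ we have $\pi_y\tilde\cD(a,v)=\nabla_v(\pi_y\tilde s)$. Hence
\[
|\partial(\pi_y\tilde s)|\ge c,\qquad|\db(\pi_y\tilde s)|=o(1)\qquad\text{on }\Sigma_y\cap\{\nu\ge\delta/4\}.
\]
Fix $k$ large. Then the fibers are symplectic in this region, including along $B$. Away from $B$ we have $|\db f|<|\partial f|$ there, because $df$ is a nonzero complex multiple of $\nabla(\pi_y\tilde s)$. On $\{\nu<\delta/2\}$, the fibers are complex in Darboux charts, so they are symplectic at regular points.

All critical points lie in the compact set $\{\nu\le\delta/4\}$, which meets finitely many components $\Omega$. In each chart, the critical points over $\Omega$ form a compact analytic subset of an open set in $V$. Such a set is finite.

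\step{4}{Making the critical points minimal.}
Since $k$ is now fixed, no more uniform estimates are needed. Let $x$ be a critical point and put $H=H_x$. Translate and shrink the chart to get a Darboux ball centered at $x$, on which $H$ acts linearly and $f$ is holomorphic with no other critical point. We may assume that these balls are disjoint, and we regard $f$ as $\C$-valued on each of them.

Replace $f$ by $f+\chi P$. Here $\chi$ is a radial cutoff function equal to $1$ near $0$, and $P$ is a small $H$-invariant polynomial of degree at most $N$. For small $P$, the inequality $|\db f|<|\partial f|$, taken in the chart, persists outside the interior of $\{\chi=1\}$.

Let $K\subset H$, and consider the pairs $(z,P)$ such that $z$ has stabilizer $K$ and $f+P$ has Milnor number greater than $\mu_K$ at $z$. By Lemma \ref{lem:interp}, the holomorphic map $(z,P)\mapsto j^r_z(f+P)\in\cJ^K$ is a submersion. By Proposition \ref{prop:minimal}\eqref{min1}, these pairs form an analytic set of codimension greater than $d_K$. The point $z$ ranges over a manifold of dimension $d_K$, so the polynomials $P$ that occur form a set of measure zero. Choose $P$ outside these sets for all $K$. Then every critical point is minimal for its stabilizer. Adding small constants in the same way makes the critical values distinct.

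These changes amount to adding a multiple of one linear combination of $\tilde s_0,\tilde s_1$ to another. So the fibers are still zero sets of sections of $L^k$, and they are Poincar\'e dual to $k[\omega/2\pi]$. This proves (1) and (2).

\step{5}{The almost complex structure.}
Choose a metric that is Euclidean in the Darboux charts near the critical points. At a regular point, $TX$ is the sum of $\ker df$ and its symplectic complement. On $\ker df$, take the compatible complex structure determined by the metric through polar decomposition. On the complement, take the pullback of $i$ by $df$. It is compatible, because $df$ preserves the orientation of this plane. Near a critical point the result is the standard structure of the chart, so it extends smoothly. This proves (3).
\end{proof}

\subsection{Dimension four}
The converse direction of Theorem \ref{thm:four} is the argument of Thurston and Gompf \cite{Gom}, \cite[\S10.2]{GS}. We check that it applies to our singular fibers.

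\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $\omega$ be symplectic. After perturbing and rescaling it, we may apply Theorem \ref{thm:pencil}. Suppose that a component $\Sigma$ of $\Sigma_y$ misses $B$. Its closure is then a compact subset of $f^{-1}(y)$, and it is a complex curve near the critical points. The bundle $L^k$ has a nowhere vanishing section near $f^{-1}(y)$, so $\omega$ is exact there. Stokes' theorem on the normalization gives $\int_\Sigma\omega=0$. This is impossible, since $\Sigma$ is symplectic.

Conversely, suppose we are given a pencil as in the statement. Its base points have trivial isotropy. Blowing them up gives a map $f:\hat X\to\CP^1$ with exceptional sections $E_1,\dots,E_b$. Choose a metric that is Euclidean in the charts at the critical points. Define $J$ as the positive rotation by $\pi/2$ on $\ker df$ and as the pullback of $i$ on the orthogonal complement. Then $J$ extends over the critical points, and $f$ is $J$-holomorphic. Let $\tau$ be the sum of Thom forms of the $E_j$, supported close to them. By hypothesis, $\tau$ has positive integral over every fiber component.

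Fix $y\in\CP^1$. Cutting off $\lambda_0$ gives a $1$-form $a$ with $\tau+da=\omega_0$ near the critical points in $f^{-1}(y)$. Each component $\Sigma$ of this fiber is a connected oriented $2$-orbifold, possibly with punctures. The form $\tau+da$ is positive near the punctures, and $\int_\Sigma(\tau+da)=\int_\Sigma\tau>0$. So there is an area form on $\Sigma$ that has the same integral and agrees with $\tau+da$ near the punctures. The difference is the differential of a compactly supported $1$-form on $\Sigma$. Extend these $1$-forms to $\hat X$, with supports away from the critical points and the other components, and add them to $a$. We obtain a $1$-form $a_y$ with
\[
(\tau+da_y)(v,Jv)>0\qquad\text{for all nonzero }v\in\ker df\text{ over }y.
\]
The unit vectors in $\ker df$ form a compact set, so this also holds over a neighborhood of $y$.

Take a finite partition of unity $\rho_j$ on $\CP^1$ subordinate to such neighborhoods of points $y_j$, and put
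\[
\omega_T=\tau+d\sum_j(\rho_j\circ f)\,a_{y_j}+Tf^*\omega_{FS}.
\]
On $\ker df$, this form is a convex combination of the forms $\tau+da_{y_j}$. Also $f^*\omega_{FS}(v,Jv)>0$ for $v\notin\ker df$. By compactness, $\omega_T$ tames $J$ for large $T$, so it is symplectic. For large $T$, the $E_j$ are symplectic spheres of square $-1$ in the smooth part of $\hat X$. Blowing them down symplectically, as in \cite[\S10.2]{GS}, gives a symplectic form on $X$.
\end{proof}

\section{Open Books on Contact Orbifolds}\label{s5}
In this section we prove Theorem \ref{thm:book}. As in \cite{Gir02}, the open book is the argument of an asymptotically holomorphic function $s$, and the Weinstein structure comes from $-\log|s|$; see also \cite{Gir17}.

A \textbf{Liouville domain} is a compact orbifold with boundary, with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the field $Z$ defined by $\iota_Zd\lambda=\lambda$ points outward. The last condition says that $\lambda$ is a positive contact form on the boundary. The domain is \textbf{Weinstein} if $d\varphi(Z)\ge\epsilon(|Z|^2+|d\varphi|^2)$ for some $\epsilon>0$ and some Morse function $\varphi$ that is constant on the boundary.

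\begin{definition}\label{def:book}
Let $(X,\xi)$ be a closed cooriented contact orbifold, and let $s:X\to\C$ be transverse to $0$. Put $B=s^{-1}(0)$ and $\theta=\arg s$. The pair $(B,\theta)$ is a \textbf{supporting open book} if $\xi$ has a contact form $\alpha'$ with the following properties.
\begin{enumerate}
\item The Reeb field $R'$ of $\alpha'$ is tangent to $B$ and satisfies $d\theta(R')>0$ on $X\setminus B$.
\item The form $\alpha'$ is a positive contact form on $B$, oriented as the boundary of the pages $\theta^{-1}(\theta_0)$.
\end{enumerate}
It has \textbf{Weinstein pages} if, for all $\theta_0$ and all small $c>0$, the truncated page $\{\theta=\theta_0,\ |s|\ge c\}$ with the form $\alpha'$ is a Liouville domain that is deformation equivalent to a Weinstein domain.
\end{definition}

Flows of vector fields show, as for manifolds, that $B$ then has a neighborhood $B\times D^2$ on which $s$ is the projection, and that $\theta$ is a locally trivial fibration. Condition (1) makes $d\alpha'$ a positive symplectic form on the pages.

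\begin{proof}[Proof of Theorem \ref{thm:book}]
Take $m=r=1$ and $W=\{0\}$. Since $\dim\cJ^H=d_H+1$, the set $W$ is avoidable. The bundle $L$ is trivial, so Theorem \ref{thm:avoid} gives functions $s=s_k:X\to\C$ and $\eta>0$ with
\[
|s|+|\partial s|\ge\eta,\qquad|\db s|=o(1).
\]
Let $\alpha_k=k\alpha$. Its Reeb field $R_k$ has length $k^{-1/2}$. Since $\nabla s=ds-is\,\alpha_k$ is bounded,
\begin{equation}\label{eq:reeb}
ds|_\xi=\nabla s|_\xi,\qquad ds(R_k)=is+O(k^{-1/2}).
\end{equation}
Put $\kappa=|\partial s|^2-|\db s|^2$ and $c_0=\eta/2$. For large $k$ we have $\kappa>0$ on $\{|s|\le c_0\}$. So for $|w|\le c_0$, the level set $s^{-1}(w)$ is a contact suborbifold, positively cooriented by $ds$. This is the boundary orientation of the corresponding truncated page. In particular, (2) holds for every contact form of $\xi$.

\step{1}{The supporting form.}
The contact vector field of a function $h$ is $X_h=hR_k+Y_h$, where $Y_h\in\xi$ and $\iota_{Y_h}d\alpha_k=-dh$ on $\xi$. It is linear in $h$. If $h>0$, it is the Reeb field of $\alpha_k/h$. Write $s=u_1+iu_2$. Then $du_2(Y_{u_1})=-du_1(Y_{u_2})=\kappa$. Using \eqref{eq:reeb}, we find on $X\setminus B$ that
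\[
d\theta(X_{|s|^2})=|s|^2d\theta(R_k)+2\kappa=|s|^2+2|\partial s|^2+o(1)\ge\eta^2/4
\]
for large $k$.

Choose functions $a_1,a_2$ on $X$ with $a_1=-du_2(R_k)/\kappa$ and $a_2=du_1(R_k)/\kappa$ along $B$. Put $h_0=\exp(a_1u_1+a_2u_2)$. Along $B$ we have $X_{h_0}=R_k+a_1Y_{u_1}+a_2Y_{u_2}$, so $ds(X_{h_0})=0$ there. Hence $ds(X_{h_0})=O(|s|)$, and $d\theta(X_{h_0})$ is bounded on $X\setminus B$.

Let $h=|s|^2+\epsilon h_0$. For small $\epsilon>0$, this function is positive, $X_h$ is tangent to $B$, and $d\theta(X_h)>0$. Thus $\alpha'=\alpha_k/h$ satisfies (1).

\step{2}{The Liouville structure of the pages.}
For $0<c\le c_0$, the truncated pages are Liouville domains for $\alpha'$, and they form a smooth family. So it suffices to treat
\[
P=\{\theta=\theta_0,\ |s|\ge c_0\}.
\]
On $P$ we have $d\theta(R_k)=1+o(1)$. Hence $d\theta(X_{(1-\tau)h+\tau})>0$ on $P$ for $\tau\in[0,1]$. The forms $\alpha_k/((1-\tau)h+\tau)$ therefore give a Liouville deformation from $\alpha'|_P$ to $\lambda=\alpha_k|_P$.

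Projection along $R_k$ identifies $TP$ with $\xi$ and turns $J$ into a $d\lambda$-compatible structure $J_P$. Put
\[
\varphi=-\log|s|,\qquad\lambda_1=-d\varphi\circ J_P.
\]
We claim that $\|\lambda_1-\lambda\|_{C^1(P)}\to0$, uniformly in $\theta_0$. It suffices to check this in a blow-up at arbitrary points $x_i$ of such truncated pages. In a rescaled chart we have
\[
\alpha_k=\sqrt k\,dt+\lambda_0,\qquad s=e^{i\sqrt k\,t}s',\qquad s'\to Fe^{-|z|^2/4}.
\]
The limit is nonzero at $v=\lim v_i$. The sheet of the page through $v_i=(z_i,t_i)$ is given by
\[
t-t_i+k^{-1/2}\big(\arg s'-\arg s'(v_i)\big)=0.
\]
Near $v$ it converges smoothly to a level set of $t$, and $J_P\to i$. On this sheet,
\[
\lambda=\lambda_0-d\arg s'\longrightarrow\lambda_0-d\arg F,\qquad
\varphi\longrightarrow\tfrac14|z|^2-\log|F|.
\]
Since $F$ is holomorphic in $z$, we have $-d(\frac14|z|^2-\log|F|)\circ i=\lambda_0-d\arg F$. This proves the claim. The same limit shows that $|d\varphi|=|\partial s|/|s|+o(1)$. In particular, $|d\varphi|\ge1/2$ on $\partial P$ for large $k$.

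\step{3}{The Weinstein structure.}
By the claim, for large $k$ the differentials of the forms $(1-\tau)\lambda+\tau\lambda_1$ tame $J_P$ uniformly. Their Liouville fields differ by $o(1)$ from the Liouville field $Z_1$ of $\lambda_1$. This field satisfies
\begin{equation}\label{eq:grad}
d\varphi(Z_1)=\lambda_1(J_PZ_1)=d\lambda_1(Z_1,J_PZ_1)\ge c\,(|Z_1|^2+|d\varphi|^2).
\end{equation}
The function $\varphi$ takes its maximum along $\partial P$, where $|d\varphi|\ge1/2$. So all these fields point outward, and we have a Liouville deformation from $\lambda$ to $\lambda_1$.

Morse functions on an orbifold are dense \cite{Hep}. Replace $\varphi$ by a $C^2$-close Morse function that agrees with it near $\partial P$, and change $\lambda_1=-d\varphi\circ J_P$ accordingly. This is a further Liouville deformation. The form $d\lambda_1$ still tames $J_P$, so \eqref{eq:grad} still holds. Thus $(P,\lambda_1,\varphi)$ is a Weinstein domain.
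\end{proof}

\end{document}
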